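# Clearing out dipoles with one fold and one distance function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garroni, Petrache and Spadaro proved that discrete XY and screw-dislocation energies have a minimiser with no vortex, or with exactly one, when the boundary datum has total variation at most one. We give a short, self-contained proof of their theorem, including its edge-by-edge form on plane graphs and its strict inequality. In degree zero, the competitor is the given configuration composed with an explicit function of one variable. In degree one, it is a shortest-path distance.

## 1. The theorem

Let $G$ be a finite connected plane graph with vertex set $V$. Each edge is taken with both orientations, and $\bar e$ is the reverse of $e$. A *cell* is a bounded face. For a cell $Q$, let $\partial Q$ be the closed walk around $Q$ that has $Q$ on its left. Let $C$ be the boundary walk of $G$, which has the unbounded face on its right. For a function $\beta$ on edges and a walk $P$, write $\beta(P)$ for the sum of $\beta$ along $P$.

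Write $\|t\|=\operatorname{dist}(t,\mathbb Z)$, and write $s\equiv t$ if $s-t\in\mathbb Z$. Let $\pi(t)$ be $t$ minus the nearest integer, where in a tie we take the integer closer to $0$. Then $\pi$ is odd, and
$$\pi(t)\equiv t,\qquad |\pi(t)|=\|t\|,\qquad \pi(t)=t\ \text{ if } |t|\le\tfrac12 .$$

For $u:V\to\mathbb R$ and an edge $e=(x,y)$, put
$$du(e)=u(y)-u(x),\qquad \alpha_u(e)=\pi(du(e)),\qquad \ell_u(e)=\|du(e)\|.$$
The *vorticity* of a cell is $\mu_u(Q)=\alpha_u(\partial Q)$, and $Q$ is a *vortex* of $u$ if $\mu_u(Q)\neq0$. We write
$$w\preceq u\quad\text{if $w=u$ at the vertices of $C$ and $\ell_w\le \ell_u$ on every edge.}$$

The hypotheses involve only the boundary values of $u$:

- **(H0)** $\alpha_u=du$ on all edges of $C$ except at most one.
- **(H1)** $\alpha_u(C)=0$ and $\ell_u(C)\le1$.
- **(H2)** $\alpha_u(C)=\pm1$ and $\ell_u(C)=1$.

**Theorem 1** ([GPS, Theorem 3.2]). *Let $u:V\to\mathbb R$ satisfy (H0).*

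*(a) If (H1) holds, there is $w\preceq u$ with no vortex. If moreover $\ell_u(C)<1$ and $u$ has a vortex, then $w$ can be chosen with $\ell_w(e)<\ell_u(e)$ for some edge $e$.*

*(b) If (H2) holds, there is $w\preceq u$ with exactly one vortex, and its vorticity is $\alpha_u(C)$.*

Now let $f:[0,\frac12]\to\mathbb R$ be non-decreasing, and consider the energy
$$E(u)=\sum_e f(\ell_u(e)).$$
The screw-dislocation model has $f(t)=t^2$, and the XY model has $f(t)=1-\cos 2\pi t$.

**Corollary 2** ([GPS, Theorem 2.4] when $G$ is a lattice domain). *Fix boundary values satisfying (H0). Suppose that $E$ attains its minimum under these boundary values, as it does whenever $f$ is lower semicontinuous.*

*(a) Under (H1), some minimiser has no vortex. If the inequality in (H1) is strict and $f$ is strictly increasing, no minimiser has a vortex.*

*(b) Under (H2), some minimiser has exactly one vortex, with vorticity equal to the boundary degree $\alpha_u(C)$.*

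Attainment of the minimum, and strict monotonicity in the assertion about all minimisers, are tacit in [GPS]. Section 5 shows that the statement is false without them.

### Previous work and what is new

The theorem is due to Garroni, Petrache and Spadaro [GPS], who build on an argument of Petrache [P]. Their results are applied in [BCGO] and [GM], and theirs is the only proof I know. It has five stages:

1. Construct a dual graph with additional boundary vertices.
2. Reduce to connected graphs and perform three graph modifications.
3. Apply max-flow min-cut and analyse the minimal cut, for degree zero.
4. Apply max-flow min-cut again within an induction on the number of charges, for degree one.
5. Recover a function from the resulting 1-form by slitting the domain and integrating.

What is new here is the proof. It works with functions on the original graph throughout, and it needs no flow theorem, graph modification or reconstruction step. Part (a) follows from the single formula (2) below, and the competitor in part (b) is given by formula (6). The only outside facts used are compactness of a cube and the Jordan curve theorem. The proof also covers edges with $\ell=\frac12$, where the reconstruction step of [GPS] has a gap (Section 5). I do not reprove the auxiliary results of [GPS] on 1-forms on non-planar graphs, which are no longer needed for the theorem.

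Three ideas are borrowed. The fold is a version of the familiar reflection and truncation trick for sphere-valued maps. The use of the degree-zero case to remove a vortex surrounded by a short loop comes from [GPS]. Shortest-path potentials are a classical tool for planar flows [IS, H, MN]; here the potential is itself the configuration we want. No result of these papers is assumed.

### Two elementary facts

A *1-form* is a function on edges with $\beta(\bar e)=-\beta(e)$. For a 1-form $\beta$ and a set $R$ of cells, cancellation of opposite edges gives
$$\sum_{Q\in R}\beta(\partial Q)=\sum_{e\in\partial R}\beta(e),\tag{1}$$
where $\partial R$ consists of the edges that have a cell of $R$ on the left but not on the right. If $R$ is the set of cells inside a simple cycle, then $\partial R$ is that cycle, oriented counterclockwise.

Second, the 1-form
$$j_u=\alpha_u-du$$
is integer-valued, and $du(Z)=0$ for every closed walk $Z$. Hence $\alpha_u(Z)=j_u(Z)$ is an integer.

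## 2. Degree zero: the fold

The *lift* of $u$ along a walk $y_0,\dots,y_n$ is the sequence
$$t_0=u(y_0),\qquad t_{i+1}=t_i+\alpha_u(y_i,y_{i+1}).$$
It satisfies $t_i\equiv u(y_i)$.

**Lemma 3.** *Let $u:V\to\mathbb R$, and let $Z$ be a closed walk with $\alpha_u(Z)=0$ and $\ell_u(Z)\le1$. There is $h:V\to\mathbb R$ such that:*

*(i) $|dh|\le\ell_u$ on every edge;*

*(ii) along $Z$, the values of $h$ are the lift of $u$;*

*(iii) if $\ell_u(Z)<1$, every vortex of $u$ has an edge on which $|dh|<\ell_u$.*

*Proof.* Let $m$ and $M$ be the least and greatest values of the lift along $Z$. The lift returns to its starting value and has total variation $\ell_u(Z)$. Hence $M-m\le\frac12\ell_u(Z)\le\frac12$. Define
$$h=\varphi\circ u,\qquad \varphi(t)=\min\{M,\ m+\|t-m\|\}.\tag{2}$$
The function $\varphi$ is $1$-periodic and $1$-Lipschitz, which gives (i). It is also the identity on $[m,M]$, which gives (ii).

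If $\ell_u(Z)<1$, then $M-m<\frac12$, so $\varphi$ is constant on an open interval $I$ around $m+\frac12$. Let $s_0,\dots,s_r$ be the lift of $u$ along the boundary of a vortex. Since $|s_r-s_0|\ge1$, the segments joining consecutive $s_i$ cover a whole period. So one of them meets $I+\mathbb Z$ in a set of positive length. For that segment, $|\varphi(s_{i+1})-\varphi(s_i)|<|s_{i+1}-s_i|$, which is (iii). ∎

**Proof of Theorem 1(a).** By (H0), $j_u$ is non-zero on at most one edge of $C$. Since $j_u(C)=\alpha_u(C)=0$, it vanishes on all of $C$. So the lift of $u$ along $C$ is $u$ itself.

Let $w$ be the function $h$ of Lemma 3 for $Z=C$. By (ii), $w=u$ on $C$. By (i), $|dw|\le\ell_u\le\frac12$, so $\alpha_w=dw$. Thus $w\preceq u$ and $w$ has no vortex. The strict inequality is (iii). ∎

## 3. Degree one: the distance function

**Proof of Theorem 1(b).** Replacing $u$ by $-u$ if necessary, assume $\alpha_u(C)=1=\ell_u(C)$. Then $\alpha_u=\ell_u$ on every edge of $C$. By (H0), $j_u$ equals $1$ on one edge $e_0$ of $C$ and $0$ on the others.

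Let $x_0$ be the terminal vertex of $e_0$, and subtract a constant so that $u(x_0)=0$. Follow $C$ from $x_0$ to the initial vertex of $e_0$. Each step has $du=\ell_u\ge0$, and these increments sum to at most $1$. Hence $0\le u\le1$ on $C$.

**Step 1: no short cycle surrounds a vortex.** Choose $v\preceq u$ minimising $\sum_e\ell_v(e)$, with all its values in $[0,1]$. This is possible because adding integers at vertices off $C$ does not change $\ell_v$, and $\{v\in[0,1]^V: v\preceq u\}$ is non-empty and compact. We claim that
$$\ell_v(Z)\ge1\quad\text{for every simple cycle $Z$ enclosing a vortex of $v$.}\tag{3}$$

Suppose that $\ell_v(Z)<1$. Then the integer $\alpha_v(Z)$ is $0$, so Lemma 3 applies to $v$ and $Z$ and gives a function $h$. Let $v'=h$ at the vertices strictly inside $Z$, and $v'=v$ at all other vertices, which include those of $C$.

On edges outside $Z$ we have $\ell_{v'}=\ell_v$. By (ii), $v'\equiv h$ at all vertices on or inside $Z$. So on edges on or inside $Z$, (i) gives $\ell_{v'}\le|dh|\le\ell_v$. By (iii), the last inequality is strict on an edge of the enclosed vortex. This contradicts the choice of $v$ and proves (3).

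**Step 2: choose the vortex to keep.** Call an edge $e$ a *jump* if $j_v(e)\ne0$. A jump has $\frac12<|dv(e)|\le1$, so
$$\ell_v(e)<\tfrac12\quad\text{for every jump } e.\tag{4}$$
The only jump in $C$ is $e_0$. The face on its left is a cell $Q_0$, since otherwise $\bar e_0$ would be a second jump in $C$.

Let $R$ be the set of cells reachable from $Q_0$ by stepping from cell to cell across jumps. The only jump in $\partial R$ is $e_0$, so (1) gives
$$\sum_{Q\in R}\mu_v(Q)=j_v(e_0)=1.$$
Thus $R$ contains a vortex $Q_*$ of $v$. Choose distinct cells $Q_0,\dots,Q_k=Q_*$ and jumps $e_1,\dots,e_k$ such that $e_i$ has $Q_{i-1}$ on its right and $Q_i$ on its left.

Let $\sigma$ be the 1-form equal to $1$ on $e_0,\dots,e_k$, to $-1$ on their reverses, and to $0$ elsewhere. Then
$$\sigma=j_u\ \text{ on } C,\qquad \sigma(\partial Q_*)=1,\qquad \sigma(\partial Q)=0\ \text{ for every cell } Q\ne Q_*.\tag{5}$$

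**Step 3: take shortest paths.** Give each oriented edge the cost $c=\ell_v-\sigma$. By (1) and (5), a simple cycle $Z$ has $\sigma(Z)=\pm1$ if it encloses $Q_*$, and $\sigma(Z)=0$ otherwise. So $c(Z)\ge0$ by (3). Also $c(e)+c(\bar e)=2\ell_v(e)\ge0$.

Erasing a simple cycle or a backtrack from a walk therefore never raises its cost. Hence the minimum
$$w(x)=\min\{\,c(P): P\text{ is a walk from }x_0\text{ to }x\,\}\tag{6}$$
exists, and $w(x_0)=0$.

Extending a walk by one edge shows that $dw\le c$. So the 1-form $\beta=dw+\sigma$ satisfies $\beta\le\ell_v$ on both orientations of each edge, that is,
$$|\beta|\le\ell_v.\tag{7}$$

*Boundary values.* We have $\beta(C)=\sigma(C)=1=\ell_v(C)$. With (7), this forces $\beta=\ell_v$ on every edge of $C$. On those edges,
$$dw+\sigma=\ell_v=\ell_u=\alpha_u=du+\sigma.$$
Since $w(x_0)=u(x_0)$, it follows that $w=u$ on $C$.

*Edges and vorticity.* We check that $\alpha_w=\beta$. If $\sigma(e)=0$, then $dw(e)=\beta(e)\in[-\frac12,\frac12]$, so $\pi(dw(e))=\beta(e)$. If $\sigma(e)\ne0$, then $e$ is a jump, so $|\beta(e)|<\frac12$ by (4) and (7). As $\beta(e)\equiv dw(e)$, again $\pi(dw(e))=\beta(e)$.

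Therefore $\ell_w=|\beta|\le\ell_v\le\ell_u$, so $w\preceq u$. Moreover $\mu_w(Q)=\sigma(\partial Q)$ for every cell $Q$. By (5), $Q_*$ is the only vortex of $w$, and its vorticity is $1$. ∎

## 4. Minimisers

**Proof of Corollary 2.** The energy is $1$-periodic in each variable, so it attains its minimum if $f$ is lower semicontinuous. Let $u$ be a minimiser, and take $w\preceq u$ from Theorem 1. Since $f$ is non-decreasing, $E(w)\le E(u)$. So $w$ is a minimiser with the required vorticity.

If $\ell_u(C)<1$, $f$ is strictly increasing and $u$ has a vortex, then Theorem 1(a) gives $E(w)<E(u)$, which is impossible. ∎

## 5. Remarks on the statement

These remarks compare the statements above with those of [GPS]. They are not used in the proofs.

**Generality.** Theorem 3.2 of [GPS] also assumes that the vorticity is integer-valued and that every boundary edge borders a cell. The first assumption is automatic, and we did not need the second.

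For their lattice theorem, take $G$ to consist of the sides of the squares that form the discrete domain $\Omega_\varepsilon$. Its boundary is assumed there to be a single closed walk. Two degenerate situations are harmless. A lattice bond that is not a side of such a square joins two boundary vertices, so it adds a constant to the energy. If the domain closes off a hole by touching itself at a corner, split that boundary vertex into two vertices with the same prescribed value.

**The two provisos in Corollary 2 are necessary.** If $f$ is constant, every configuration is a minimiser. On a $3\times3$ block of squares with zero boundary values, this includes the configuration with values $0,\frac14,\frac12,\frac34$ around the central square, which is a vortex. So the assertion about all minimisers fails for general non-decreasing $f$.

For attainment, take a $2\times2$ block with boundary value $0.3$ at the midpoint of one side and $0$ elsewhere. Then (H0) and (H1) hold. Let $f(t)=t^2$ for $t<0.2$ and $f(t)=t^2+1$ otherwise. If $s$ is the central value, we must minimise $3f(\|s\|)+f(\|s-0.3\|)$. This is at least $1$ unless $s\in(0.1,0.2)$ modulo $1$. On that open interval it is less than $1$ and strictly increasing, so there is no minimiser. Even for such $f$, Theorem 1 shows that the infimum is unchanged on restricting to configurations with the stated vorticity.

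**Edges with $\ell=\frac12$.** The map $\pi$ is not periodic at half-integers, so a 1-form that is congruent to $dw$ and has values in $[-\frac12,\frac12]$ need not equal $\alpha_w$. For this reason the reconstruction statement [GPS, Proposition 5.1] fails as written.

To see this, take two adjacent squares and assign $0,\frac16,\dots,\frac56$ to their six vertices, counterclockwise from a corner. Changing the sign of $\alpha_u$ on the middle edge moves the vortex to the other square. The resulting 1-form satisfies the hypotheses of that proposition. But it is not $\alpha_w$ for any $w$ with the same boundary values, because all six vertices lie on the boundary. In our proof, choosing $\sigma$ along jumps and using (4) avoids this problem.
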